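\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,bm,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}

\theoremstyle{remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\pitilde}{\widetilde{\pi}}
\newcommand{\eC}{e_C}

\begin{document}

\title{On the Generating Function Identity of Pellarin and Perkins}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pellarin and Perkins expressed the generating function of the several variable $L$-values over $\FF_q[\theta]$ through the Carlitz exponential and Anderson generating functions. We prove their theorem, for any number of variables, by a single induction on products of the functions $\eC(z/\theta^j)$. The induction rests on the functional equation of the Carlitz exponential and the partial fraction expansion of its reciprocal. It computes the polynomials in the identity directly over $\FF_q[\theta]$. The rationality theorem of Angl\`es and Pellarin, on which the original proof depends, becomes a corollary.
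\end{abstract}

\maketitle

\section{Introduction}

Let $A=\FF_q[\theta]$ and $K=\FF_q(\theta)$, and let $\CC_\infty$ be the completed algebraic closure of $\FF_q((1/\theta))$, with $|\theta|=q$. Fix an integer $s\geq1$ and put $\Sigma_s=\{1,\dots,s\}$. The Tate algebra $\TT_s$ consists of the power series in $t_1,\dots,t_s$ over $\CC_\infty$ whose coefficients tend to zero. It is complete for the Gauss norm $\|\cdot\|$, the largest absolute value of a coefficient, and it contains the algebra $\EE_s$ of entire series. For $a\in A$ and an indeterminate $t$, we write $\chi_t(a)=a(t)\in\FF_q[t]$.

This note concerns the series
\[
\psi_s(z):=\sum_{a\in A\setminus\{0\}}\frac{\chi_{t_1}(a)\cdots\chi_{t_s}(a)}{z-a}\in\TT_s ,
\]
which Perkins \cite{PER} studied as a generating function for Pellarin's values \cite{PEL}
\[
L(\chi_{t_1}\cdots\chi_{t_s},n):=\sum_{a\in A\text{ monic}}\frac{\chi_{t_1}(a)\cdots\chi_{t_s}(a)}{a^n},\qquad n\geq1 .
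\]
Our aim is a short and elementary proof of the closed form for $\psi_s$ that is the main theorem of Pellarin and Perkins in \cite{PP}.

\subsection{Main Functions}\label{functions}
Let $\exp_C(z)=\sum_{i\geq0}z^{q^i}/d_i\in K[[z]]$ be the Carlitz exponential, let $\pitilde A$ be its kernel, and put $\eC(z):=\exp_C(\pitilde z)$. Thus $\eC$ is entire and $\FF_q$-linear, with kernel $A$ and derivative $\pitilde$. We need two classical formulas (\cite{CAR}, \cite[Chapter 3]{GOS}):
\begin{gather}
\eC(\theta z)=\theta\,\eC(z)+\eC(z)^q,\label{carlitz1}\\
\frac1{\pitilde}\sum_{a\in A}\frac1{z-a}=\frac1{\eC(z)}\qquad(z\notin A).\label{carlitz2}
\end{gather}
For $j\geq0$ set $e_j(z):=\eC(z/\theta^j)$, an $\FF_q$-linear function with kernel $\theta^jA$. The \emph{Anderson generating function} and the \emph{Anderson-Thakur function} are
\[
f_t(z):=\sum_{j\geq1}e_j(z)\,t^{j-1}\qquad\text{and}\qquad\omega(t):=f_t(1).
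\]
They lie in the Tate algebra, since $e_j(z)\to0$. The standard product formula
\begin{equation}\label{omega}
\omega(t)=\eC(1/\theta)\prod_{i\geq0}\bigl(1-t/\theta^{q^i}\bigr)^{-1}
\end{equation}
(see \cite[\S2.5]{AT} and \cite{EGP}) shows that $1/\omega$ is entire. Nothing beyond these facts is quoted in the proof of Theorem \ref{main}.

\subsection{Main Results}

\subsubsection{The functional identity}
Empty products are equal to $1$, and a negative bound on a degree means that the polynomial is zero. The following theorem is proved in \S\ref{proofmain}.

\begin{Theorem}\label{main}
For every $I\subsetneq\Sigma_s$, with complement $J=\Sigma_s\setminus I$, there is a polynomial $g_I\in A[t_i:i\in J][X]$, of degree at most $\frac{|J|}{q}-1$ in $X$, such that for all $z\in\CC_\infty$
\begin{equation}\label{identity}
\frac{\omega(t_1)\cdots\omega(t_s)}{\pitilde}\,\eC(z)\psi_s(z)
=\prod_{i\in\Sigma_s}f_{t_i}(z)+\eC(z)\sum_{I\subsetneq\Sigma_s}g_I(\eC(z))\prod_{i\in I}f_{t_i}(z).
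\end{equation}
Moreover, $g_I(\eC)\prod_{i\in J}\omega(t_i)^{-1}\in\EE_s[\eC]$.
\end{Theorem}

At a point $z=a$ of $A$, the product $\eC(z)\psi_s(z)$ stands for its limit, which is $\pitilde\chi_{t_1}(a)\cdots\chi_{t_s}(a)$. Theorem \ref{main} contains \cite[Theorem 2]{PP}, where the coefficients of $g_I$ are taken in $K(t_1,\dots,t_s)$ and the degree bound is $|J|/q$.

The identity was first found for $s\leq2(q-1)$ by Perkins \cite[Theorem 1.1]{PER}, as a limit of identities between interpolation polynomials. The proof for all $s$ in \cite{PP} has two parts. The analytic part obtains the $g_I$ from a Liouville theorem for Banach algebras, a description of the periodic entire functions of moderate growth, and a growth estimate for $f_t$. The arithmetic part shows that their coefficients are rational, using the algebraic independence of $\eC,f_{t_1},\dots,f_{t_s}$ and the theorem of Angl\`es and Pellarin \cite[Theorem 1]{AP} on $L$-values.

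Recently Hu, Yau and Yu \cite{HYY} extended the identity to rank one Drinfeld modules over arbitrary curves. They compute traces attached to finite subspaces of the period lattice, and pass to the limit with the help of the case $s=1$. They then find a formula for the coefficients in a basis built from inverse Frobenius twists of the shtuka function, and descend to the field of definition. Their results include the bound $|J|/q-1$ and determine the $g_I$ completely. Accordingly, what we offer is a new proof, and we claim no novelty for the statements.

Our proof needs no growth estimates, interpolation limits or descent, and it assumes neither the case $s=1$ nor any result on $L$-values. We keep the opening step of \cite[\S4.1]{PP}, which is to write $a=z-(z-a)$ and multiply out. The resulting sums are then treated one coefficient in $t_1,\dots,t_s$ at a time. Each coefficient involves a finite product of the $e_j$, and one induction (Lemma \ref{key}) evaluates it in $A[\eC]$ and shows that all but finitely many coefficients vanish. This vanishing takes the place of the arithmetic part of \cite{PP}.

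Two further ingredients are borrowed. Monomials in the $e_j$, their weights, and their reduction by \eqref{carlitz1} come from Pellarin's theory of tame series, which he applies to $\psi_s$ in \cite[\S6.4]{PELvmf}; a similar reduction for Carlitz polynomials occurs in \cite[\S2.4]{PER}. Summing over residue classes by means of \eqref{carlitz2} is a familiar device, used for instance in \cite[\S5]{PP} for evaluations at roots of unity.

\subsubsection{Two consequences}
In \S\ref{consequences} we recover two known results with little further work. The first is due to Pellarin \cite{PEL} for $s=1$ and to Angl\`es and Pellarin \cite{AP} in general.

\begin{Corollary}\label{rational}
If $n\geq1$ and $n\equiv s\pmod{q-1}$, then
\[
\pitilde^{-n}\omega(t_1)\cdots\omega(t_s)L(\chi_{t_1}\cdots\chi_{t_s},n)\in K(t_1,\dots,t_s).
\]
If moreover $n=1$ and $s\geq2$, this element is the polynomial $g_\emptyset(0)\in A[t_1,\dots,t_s]$.
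\end{Corollary}

The second is the answer that Hu, Yau and Yu \cite{HYY} gave to \cite[Question 3]{PP}. It refers to the polynomials $g_I$ constructed in \eqref{gI} below.

\begin{Corollary}\label{support}
For $k\geq1$, the coefficient of $X^{k-1}$ in $g_I$ is non-zero if and only if $|\Sigma_s\setminus I|=kq+m(q-1)$ for some integer $m\geq0$. In particular, all the $g_I$ are constant in $X$ if and only if $s<2q$.
\end{Corollary}

\section{Monomials in the functions $e_j$}

Let $\phi:\CC_\infty\to\TT_s$ be bounded on each coset of $A$. For $z\notin A$ we put
\[
(S\phi)(z):=\frac1{\pitilde}\sum_{a\in A}\frac{\phi(z-a)}{z-a}.
\]
The terms tend to zero, so the series converges and may be regrouped freely. By \eqref{carlitz2}, we have $S\phi=\phi/\eC$ when $\phi$ is $A$-periodic.

\begin{Definition}
A \emph{monomial} is a product $M=e_{j_1}\cdots e_{j_r}$ with $r\geq1$ and all $j_i\geq0$. Its \emph{length} is $r$, its \emph{level} is $\max_ij_i$, and its \emph{weight} is $\sum_iq^{-j_i}$.
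\end{Definition}

A monomial of level $n$ is $\theta^nA$-periodic, and hence bounded on each coset of $A$.

\begin{Lemma}\label{key}
Let $M$ be a monomial of length $r$, level $n$ and weight $w$. Then $SM=p_M(\eC)$ for a polynomial $p_M\in A[X]$ of degree at most $w-1$, and $p_M=0$ if $r\leq n(q-1)$.
\end{Lemma}

\begin{proof}
We use induction on $r$. Write $M=Ne_n^d$, where $d\geq1$ and $N$ is a possibly empty product of functions $e_j$ with $j<n$.

\smallskip
\emph{Case 1: $n=0$.} Here $M=\eC^r$ is $A$-periodic, $w=r$ and $r>n(q-1)$. We take $p_M=X^{r-1}$.

\smallskip
\emph{Case 2: $n\geq1$ and $d<q$.} We show that $SM=0$, so that $p_M=0$ will do. For $b\in A$, formula \eqref{carlitz2} at the point $(z-b)/\theta^n$ reads
\[
\frac1{\pitilde}\sum_{a\in b+\theta^nA}\frac1{z-a}=\frac1{\theta^ne_n(z-b)} .
\]
Since $M$ is $\theta^nA$-periodic, this gives
\[
(SM)(z)=\theta^{-n}\sum_{b\in A,\ \deg b<n}N(z-b)\,e_n(z-b)^{d-1}.
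\]
Write $b=b'+c\,\theta^{n-1}$ with $\deg b'<n-1$ and $c\in\FF_q$. Then
\[
N(z-b)=N(z-b')\qquad\text{and}\qquad e_n(z-b)=e_n(z-b')-c\,\eC(1/\theta).
\]
For fixed $b'$, the summand is therefore a polynomial in $c$ of degree at most $d-1<q-1$. The sum of such a polynomial over $c\in\FF_q$ is zero.

\smallskip
\emph{Case 3: $n\geq1$ and $d\geq q$.} By \eqref{carlitz1} we have $e_n^q=e_{n-1}-\theta e_n$, so
\[
M=M'-\theta M'',\qquad M':=Ne_{n-1}e_n^{d-q},\qquad M'':=Ne_n^{d-q+1}.
\]
Both $M'$ and $M''$ are monomials of length $r-(q-1)$, of level at least $n-1$, and of weight at most $w$. By induction, $p_M:=p_{M'}-\theta p_{M''}$ lies in $A[X]$, has degree at most $w-1$, and satisfies $SM=p_M(\eC)$. If $r\leq n(q-1)$, then $r-(q-1)\leq(n-1)(q-1)$, and hence $p_{M'}=p_{M''}=0$.
\end{proof}

\section{Anderson generating functions and the proof of Theorem \ref{main}}\label{proofmain}

The definition of $f_t$ shows that it is $\FF_q$-linear and that $f_t(\theta z)=\eC(z)+tf_t(z)$. As $\eC$ vanishes on $A$, it follows that $f_t(a)=\omega(t)\chi_t(a)$ for $a\in A$. Thus
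\begin{equation}\label{shift}
\omega(t)\chi_t(a)=f_t(z)-f_t(z-a)\qquad(a\in A,\ z\in\CC_\infty).
\end{equation}
For $J\subseteq\Sigma_s$ put $f_J:=\prod_{i\in J}f_{t_i}$. Since $\|\chi_t(a)\|\leq1$, equation \eqref{shift} shows that $f_J$ is bounded on each coset of $A$.

Let $z\notin A$. We multiply the equations \eqref{shift} for $t=t_1,\dots,t_s$, divide by $\pitilde(z-a)$, and sum over $a\in A$. The result is
\begin{equation}\label{expand}
\frac{\omega(t_1)\cdots\omega(t_s)}{\pitilde}\,\psi_s(z)=\sum_{I\sqcup J=\Sigma_s}(-1)^{|J|}f_I(z)\,(Sf_J)(z).
\end{equation}
The term with $J=\emptyset$ is $f_{\Sigma_s}(z)/\eC(z)$.

Suppose now that $J\neq\emptyset$. For integers $j_i\geq1$ ($i\in J$), the coefficient of $\prod_{i\in J}t_i^{j_i-1}$ in $f_J$ is the monomial $M(\bm j):=\prod_{i\in J}e_{j_i}$, of length $|J|$ and weight at most $|J|/q$. Taking a coefficient is a continuous linear form on $\TT_s$, so it commutes with $S$. Lemma \ref{key} therefore gives $(-1)^{|J|}Sf_J=g_I(\eC)$, where
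\begin{equation}\label{gI}
g_I(X):=(-1)^{|J|}\sum_{\bm j}p_{M(\bm j)}(X)\prod_{i\in J}t_i^{j_i-1}.
\end{equation}
By the same lemma, a term of this sum vanishes unless every $j_i$ is less than $|J|/(q-1)$. The sum is thus finite, so $g_I\in A[t_i:i\in J][X]$, and its degree in $X$ is at most $|J|/q-1$.

Multiplying \eqref{expand} by $\eC(z)$ gives \eqref{identity} for $z\notin A$. At $z=a\in A$, both sides of \eqref{identity} equal $f_{\Sigma_s}(a)$. Finally, the coefficients of $g_I$ are polynomials and each $\omega(t_i)^{-1}$ is entire by \eqref{omega}, which proves the last assertion of the theorem. \qed

\begin{Remark}
The equality $g_I(\eC(z))=\pitilde^{-1}\sum_{a\in A}f_J(a-z)/(z-a)$ shows that our $g_I$ are the polynomials of \cite[\S4.1]{PP}. Up to normalization, they are also the canonical correction polynomials of \cite{HYY} for the Carlitz module.
\end{Remark}

\section{$L$-values and the polynomials $g_I$}\label{consequences}

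\subsection{Proof of Corollary \ref{rational}}
Let $|z|<1$. Expanding each $1/(z-a)$ as a geometric series, and summing over the leading coefficient of $a$, we find as in \cite[\S4]{PP} that
\[
\psi_s(z)=\sum_{\substack{n\geq1\\ n\equiv s\ (\mathrm{mod}\ q-1)}}L(\chi_{t_1}\cdots\chi_{t_s},n)\,z^{n-1}.
\]
Inserting the series of $\exp_C$ in the definition of $f_t$ gives Pellarin's expansion (see also \cite{EGP})
\[
f_t(z)=\sum_{i\geq0}\frac{(\pitilde z)^{q^i}}{d_i(\theta^{q^i}-t)} .
\]
After division by $\eC(z)$, the right side of \eqref{identity} is therefore a Laurent series in $\pitilde z$ over $K(t_1,\dots,t_s)$. Comparing the coefficients of $(\pitilde z)^{n-1}$ proves the first claim. If $s\geq2$, then $f_{\Sigma_s}/\eC$ vanishes at $z=0$, as does $f_I$ for $I\neq\emptyset$. The constant term is then $g_\emptyset(0)$. \qed

\subsection{Proof of Corollary \ref{support}}
The induction in Lemma \ref{key} yields two more properties of a monomial $M$ of length $r$ and weight $w$.
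\begin{enumerate}
\item[(a)] If $X^{k-1}$ occurs in $p_M$, then $k\equiv r\pmod{q-1}$.
\item[(b)] If $w$ is an integer, then $p_M$ is monic of degree $w-1$.
\end{enumerate}
Both are clear in Case 1. In Case 2 we have $p_M=0$, and $w$ is not an integer because $q^nw\equiv d\not\equiv0\pmod q$. In Case 3 the length drops by $q-1$, the weight of $M'$ is $w$, and the weight of $M''$ is smaller than $w$.

Now let $r=|\Sigma_s\setminus I|$. If $X^{k-1}$ occurs in $g_I$, then $r-kq$ is non-negative by Theorem \ref{main} and divisible by $q-1$ by (a). Conversely, let $r=kq+m(q-1)$ with $m\geq0$. Start from $e_1^{kq}$ and, $m$ times in succession, replace one factor $e_j$ by $e_{j+1}^q$. This produces a monomial $M(\bm j)$ of length $r$ and weight $k$, so $X^{k-1}$ occurs in $p_{M(\bm j)}$ by (b). It cannot cancel in \eqref{gI}, where different $\bm j$ carry different powers of the $t_i$. Lastly, $k\geq2$ forces $r\geq2q$, and $r=2q$ allows $k=2$. \qed

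\begin{Example}
For $s=1$ we have $g_\emptyset=0$, so $\eC(z)\psi_1(z)=\pitilde f_t(z)/\omega(t)$ with $t=t_1$. When $|z|<1$, it is shown in \cite{EGP} that $(\theta-t)f_t(z)$ is Papanikolas' deformed logarithm $\bm L_{\eC(z)}(t)$, and we obtain \cite[Theorem 1]{PP}.

Next let $J=\Sigma_s\setminus I$ with $1\leq|J|\leq2q-2$. By Corollary \ref{support}, $g_I=0$ unless $|J|=q$. In that case only $e_1^q$ contributes to \eqref{gI}, and $g_I=(-1)^q=-1$. This is Perkins' formula \cite[Theorem 1.1]{PER}.

For $|J|=2q-1$, only the monomials $M=e_1^{2q-1-d}e_2^d$ can contribute. The recursion gives $p_M=-\theta$ for $d=0$, $p_M=1$ for $d=q$, and $p_M=0$ otherwise. Hence
\[
g_I=\theta-\sum_{H\subseteq J,\ |H|=q}\ \prod_{i\in H}t_i ,
\]
which is the polynomial $\mathbb B_{2q-1}$ of \cite{APT}.
\end{Example}

\subsection{A closing question}
Our induction takes place in the tower of $\theta$-division functions $e_j$, and so relies on $A$ being a polynomial ring. The method of \cite{HYY} has no such restriction.

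\begin{Question}
Is there an analogue of Lemma \ref{key} for rank one Drinfeld modules over an arbitrary curve that yields the identities of \cite{HYY}?
\end{Question}

\begin{thebibliography}{99}

\bibitem{AT} G. Anderson \& D. Thakur. {\em Tensor powers of the Carlitz module and zeta values.} Ann. of Math. (2) {\bf 132} (1990), 159--191.

\bibitem{AP} B. Angl\`es \& F. Pellarin. {\em Functional identities for $L$-series values in positive characteristic.} J. Number Theory {\bf 142} (2014), 223--251.

\bibitem{APT} B. Angl\`es, F. Pellarin \& F. Tavares Ribeiro. {\em Arithmetic of positive characteristic $L$-series values in Tate algebras.} Compos. Math. {\bf 152} (2016), 1--61.

\bibitem{CAR} L. Carlitz. {\em On certain functions connected with polynomials in a Galois field.} Duke Math. J. {\bf 1} (1935), 137--168.

\bibitem{EGP} A. El-Guindy \& M. Papanikolas. {\em Identities for Anderson generating functions for Drinfeld modules.} Monatsh. Math. {\bf 173} (2014), 471--493.

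\bibitem{GOS} D. Goss. {\em Basic Structures of Function Field Arithmetic.} Springer, Berlin, 1996.

\bibitem{HYY} C. Hu, S. S.-T. Yau \& L. Yu. {\em Multivariate Pellarin $L$-values on algebraic curves.} Preprint (2026). arXiv:2611.10495.

\bibitem{PEL} F. Pellarin. {\em Values of certain $L$-series in positive characteristic.} Ann. of Math. (2) {\bf 176} (2012), 2055--2093.

\bibitem{PELvmf} F. Pellarin. {\em The analytic theory of vectorial Drinfeld modular forms.} arXiv:1910.12743.

\bibitem{PP} F. Pellarin \& R. B. Perkins. {\em On certain generating functions in positive characteristic.} Monatsh. Math. {\bf 180} (2016), 123--144. arXiv:1409.6006.

\bibitem{PER} R. B. Perkins. {\em Explicit formulae for $L$-values in positive characteristic.} Math. Z. {\bf 278} (2014), 279--299.

\end{thebibliography}

\end{document}
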